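\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\xor}{\oplus}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\Vr}{V_{\mathrm{rand}}}
\newcommand{\Fr}{F_{\mathrm{rand}}}

\title{Tight Moment Bounds for Tabulation Hashing\\ via Ear Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simple tabulation hashing splits a key into $c$ characters from an alphabet $\Sigma$, looks up each in its own random table, and returns the XOR of the results. Mixed tabulation adds $d$ lookups on derived characters. Houen and Thorup [ICALP'22] showed that the moments of hash-based sums under these schemes obey the bound for fully random hashing, once the largest value and the variance are multiplied by a loss factor. Their factor is always at least $\Omega(c)^{c-1}$, and it does not improve with $d$.

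We determine the worst-case loss factor for the $p$-th moment. It is $\gamma^{c-1}$ with
\[
 \gamma=\max\Big\{1,\ \frac{Lp}{\log(e/\eta)},\ Lp\,\eta^{1/(Lc)}\Big\},
 \qquad \eta=\rho\,|\Sigma|^{-d},
\]
where $\rho\le1$ measures the fraction of the hash range on which a key contributes. This is an upper bound for one universal constant $L$ and a lower bound for another. The two bounds hold together for $p\le|\Sigma|$ with simple tabulation ($d=0$), and for $p\le|\Sigma|^{1/4}$ with mixed tabulation.

In a wide range $\gamma=1$, and the dependence on $c$ disappears. As a consequence, if $c^{Lc}\le|\Sigma|^d\le\exp(|\Sigma|^{1/4})$, then every hash-based sum under mixed or tornado tabulation satisfies Bennett's inequality with its exact exponent, up to an added probability $|\Sigma|^{-\Omega(d)}$. There is no restriction on the mean.
\end{abstract}

\tableofcontents

\section{Introduction}

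Many randomized algorithms are analyzed with a fully random hash function and then run with a much cheaper one. Tabulation hashing is one of the few fast methods for which this replacement can be justified. Its basic form, simple tabulation, is due to Zobrist~\cite{Zob70}. P\v{a}tra\c{s}cu and Thorup~\cite{PT12} proved Chernoff-style bounds for it when the expectation is small. Aamand et al.~\cite{AKKRT20} handled arbitrary expectations with a new scheme, tabulation-permutation. Houen and Thorup~\cite{HT22} then bounded all moments, both for simple tabulation and for the mixed tabulation of Dahlgaard et al.~\cite{DKRT15}.

These general results lose a factor that is at least exponential in the number $c$ of characters. For mixed tabulation on a universe $U$, with added error probability $|U|^{-r}$, the exponent of the tail bound in~\cite{HT22} is divided by $O(c^2r)^c$. Later work on tornado tabulation~\cite{BBKHT23,ABHKT24} singled out this loss as a central problem. It avoids the loss when counting keys whose expected number is below the size of one table.

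In this paper we find out when a loss is necessary and how large it is. We first set up the problem and state the results. Section~\ref{sec:context} compares them with other work.

\subsection{Moment bounds for hash-based sums}

Write $[n]=\{0,\dots,n-1\}$ and $\|X\|_p=(\E|X|^p)^{1/p}$. Logarithms are natural. A \emph{value function} is a map $v\colon U\times[m]\to\R$. We always assume that $v$ is not identically zero and that $\sum_j v(x,j)=0$ for every key $x$. The latter is arranged by subtracting means. For a random hash function $h\colon U\to[m]$ we study
\[
 V=\sum_{x\in U}v(x,h(x)),
\]
and we write $\Vr$ for the same sum under a fully random function. With $v[x]=(v(x,j))_{j\in[m]}$, the relevant parameters are
\[
 M=\max_{x,j}|v(x,j)|,\qquad
 \sigma^2=\frac1m\sum_x\|v[x]\|_2^2,\qquad
 \rho=\max_{x:\,v[x]\ne0}\frac{\|v[x]\|_1^2}{m\,\|v[x]\|_2^2}\in[1/m,1].
\]
For instance, let $V$ be the centered total weight of the keys that hash into a given fraction $f$ of the range. Then $\rho=4f(1-f)$.

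The benchmark is the following function from~\cite{HT22}, defined for $p\ge2$:
\begin{equation}\label{eq:psi}
 \Psi_p(M,\sigma^2)=M\sup_{2\le u\le p}\frac pu\Big(\frac{\sigma^2}{pM^2}\Big)^{1/u}
 =\sup_{2\le u\le p}\frac1u\,(pM)^{1-2/u}(\sqrt p\,\sigma)^{2/u}.
\end{equation}
Fully random hashing has $\|\Vr\|_p=O(\Psi_p(M,\sigma^2))$. This is the moment form of Bennett's inequality~\cite{Ben62}, which reads
\begin{equation}\label{eq:bennett}
 \Pr[|\Vr|\ge t]\le2e^{-B(t)},\qquad
 B(t)=\frac{\sigma^2}{M^2}\,\mathcal C\Big(\frac{tM}{\sigma^2}\Big),\qquad
 \mathcal C(u)=(1+u)\log(1+u)-u .
\end{equation}
We say that a hash function has \emph{loss factor} $\Gamma$ if $\|V\|_p\le L\Psi_p(\Gamma M,\Gamma\sigma^2)$. Here and below, $L$ is a universal constant whose value may change between statements. In particular, it never depends on $c$ or $d$.

\subsection{Tabulation Hashing}

Let $\Sigma=[s]$ and $U=\Sigma^c$, where $c\ge2$, and let $s,m\ge2$ be powers of two. A \emph{simple tabulation} function maps $(\alpha_0,\dots,\alpha_{c-1})$ to $\bigoplus_{i\in[c]}T(i,\alpha_i)$, where the entries of $T$ are independent and uniform. A \emph{mixed tabulation} function with $d$ derived characters is
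\begin{equation}\label{eq:mixed}
 h(x)=h_1(x)\xor h_3(h_2(x)),
\end{equation}
for independent simple tabulation functions $h_1\colon\Sigma^c\to[m]$, $h_2\colon\Sigma^c\to\Sigma^d$ and $h_3\colon\Sigma^d\to[m]$. We regard simple tabulation as the case $d=0$.

\emph{Tornado tabulation}~\cite{BBKHT23} first applies an independent random bijection of $U$, called the twist. It then evaluates~\eqref{eq:mixed}, except that each coordinate of $h_2(x)$ is a fresh simple tabulation function of $x$ together with the preceding coordinates.

The main theorems of~\cite{HT22} give the loss factors
\begin{align}
 \text{simple:}\quad&\bigg(Lc\cdot\frac{\max\{p,\ \log m+\frac1c\log n_v\}}{\log(e^2/\rho)}\bigg)^{c-1},
 \qquad n_v=\frac{\sum_x\|v[x]\|_2^2}{\max_x\|v[x]\|_2^2},\label{eq:HTsimple}\\
 \text{mixed:}\quad&\bigg(Lc\cdot\max\Big\{1,\frac{\log m}{\log s},\frac p{\log s}\Big\}\bigg)^{c}.\label{eq:HTmixed}
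\end{align}
For simple tabulation that paper also gives a lower bound of $\max\{1,p/\log(e^2/\rho)\}^{c-1}$, up to a factor exponential in $c$. It gives none for mixed tabulation.

\subsection{Relation between Simple Tabulation and Ear Decompositions}

Identify a key with the incidence vector over $\F_2$ of its $c$ pairs (position, character). Simple tabulation is then a uniformly random linear map. The joint distribution of $p$ hash values is therefore determined by the linear dependencies among the $p$ keys, that is, by a binary matroid.

Circuits of size two are repeated keys, and they affect fully random hashing in the same way. The whole difference between the two schemes comes from longer circuits. We remove these by contracting one at a time. This is a variant of the classical ear decomposition of graphs and matroids~\cite{Whi32,CH96}.

\subsection{Our Results}

One function describes both the upper and the lower bounds.

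\begin{definition}
For $p\ge2$, $0<\eta\le1$ and $L>0$, let
\[
 \gamma_p(\eta;L)=\max\Big\{1,\ \frac{Lp}{\log(e/\eta)},\ Lp\,\eta^{1/(Lc)}\Big\}.
\]
\end{definition}

This is nondecreasing in $p$, $\eta$ and $L$. For $L\ge1$ and $\ell=\log(1/\eta)$, we have
\begin{align}
 \gamma_p(\eta;L)&\le\max\{1,\ L^2cp/(1+\ell)\}&&\text{always},\label{eq:crude}\\
 \gamma_p(\eta;L)&\le\max\{1,\ Lp/\ell\}&&\text{if }\ell\ge2Lc\log(2Lc).\label{eq:fine}
\end{align}
The first bound uses $e^{\ell/(Lc)}\ge(1+\ell)/(Lc)$. The second uses $e^{\ell/(Lc)}=(e^{\ell/(2Lc)})^2\ge2Lc\cdot\ell/(2Lc)=\ell$.

\subsubsection{The Moments of Tabulation Hashing}

\paragraph{Simple Tabulation Hashing.}
Our loss factor depends on the value function only through $\rho$.

\begin{theorem}\label{thm:simple}
Let $h$ be a simple tabulation function and $v$ a value function. For every real $p\ge2$,
\[
 \|V\|_p\le L\,\Psi_p\big(\gamma^{c-1}M,\ \gamma^{c-1}\sigma^2\big),\qquad \gamma=\gamma_p(\rho;L).
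\]
\end{theorem}

By~\eqref{eq:crude} and $\rho\ge1/m$, this implies~\eqref{eq:HTsimple}, and it removes the term $\log m+\frac1c\log n_v$. For fixed $c$, it matches the lower bound of~\cite{HT22} without the side condition needed there. By~\eqref{eq:fine}, the factor $c^{c-1}$ also disappears once $\log(1/\rho)$ exceeds a constant times $c\log c$. If in addition $p\le\log(1/\rho)/L$, the loss factor is $1$.

\paragraph{Mixed Tabulation Hashing.}
Each derived character has the effect of dividing $\rho$ by $s$.

\begin{theorem}\label{thm:mixed}
Let $h$ be a mixed or tornado tabulation function with $d$ derived characters and $v$ a value function. For every real $2\le p\le s^{1/4}$,
\[
 \|V\|_p\le L\,\Psi_p\big(\gamma^{c-1}M,\ \gamma^{c-1}\sigma^2\big),\qquad \gamma=\gamma_p(\rho s^{-d};L).
\]
Moreover, the bound of Theorem~\ref{thm:simple} holds for $h$ for all $p\ge2$.
\end{theorem}

Thus, when $d\log s$ exceeds a constant times $c\log c$ and $p\le s^{1/4}$, the factor~\eqref{eq:HTmixed} is replaced by
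\[
 \max\Big\{1,\ \frac{Lp}{d\log s}\Big\}^{c-1}.
\]
The theorem also implies~\eqref{eq:HTmixed} for all other parameters. For $p\le s^{1/4}$, use~\eqref{eq:crude}. For larger $p$, use $\gamma_p(\rho;L)^{c-1}\le(Lp)^cs^{-1/4}\le(4Lcp/\log s)^c$.

All three terms of $\gamma_p$ are needed, already for the number of keys in one bin.

\begin{theorem}\label{thm:lower}
Let $h\colon\Sigma^c\to[m]$ be a mixed tabulation function with $d\ge0$ derived characters, and let $2\le p\le s$. There is a nonempty $S\subseteq U$ such that the value function $v(x,j)=\mathbf 1[x\in S](\mathbf 1[j=0]-1/m)$ satisfies
\[
 \|V\|_p\ge L^{-1}\Psi_p\big(\gamma^{c-1}M,\ \gamma^{c-1}\sigma^2\big),\qquad \gamma=\gamma_p(\rho s^{-d};1/256).
\]
\end{theorem}

Here $2/m\le\rho\le4/m$, so varying $m$ covers every scale of $\rho$. When we call our bounds tight, we mean that the upper and lower bounds differ only in the universal constants, including the one inside $\gamma_p$.

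\subsubsection{Comparison with Fully Random Hashing}

The upper bounds come from a stronger statement, which compares the moments themselves. For an integer $p\ge2$, put
\[
 \eta_p=\rho\,\min\{1,p^2/s\}^d .
\]

\begin{theorem}\label{thm:compare}
Let $h$ be a simple, mixed or tornado tabulation function and $v$ a value function. Let $p\ge2$ be an integer, let $\eta_p\le\eta\le1$, and let $\gamma\ge\gamma_p(\eta;54)$. Then
\[
 \big|\E V^p-\E\Vr^p\big|\le\eta^{1/6}\Big(L\,\Psi_p\big(\gamma^{c-1}M,\ \gamma^{c-1}\sigma^2\big)\Big)^p .
\]
\end{theorem}

This is accurate enough to recover~\eqref{eq:bennett} with no loss in the exponent.

\begin{theorem}\label{thm:tail}
Let $h$ be a simple, mixed or tornado tabulation function and $v$ a value function. Suppose that $\rho s^{-d}\le\eta\le c^{-Lc}$. If $d\ge1$, suppose also that $\log(1/\eta)\le s^{1/4}$. Then for all $t\ge0$,
\[
 \Pr[|V|\ge t]\le2e^{-B(t)}+\eta^{1/L}.
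\]
\end{theorem}

\begin{corollary}\label{cor:tail}
Let $h$ be a mixed or tornado tabulation function, $v$ a value function, and $t\ge0$.
\begin{enumerate}
\item If $c^{Lc}\le s^d\le\exp(s^{1/4})$, then $\Pr[|V|\ge t]\le2e^{-B(t)}+s^{-d/L}$.
\item If $r\ge1$, $d\ge Lrc$ and $Lr\log|U|\le s^{1/4}$, then $\Pr[|V|\ge t]\le2e^{-B(t)}+|U|^{-r}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\eta=s^{-d}$ and $\eta=|U|^{-Lr}$, respectively. The hypothesis of the second part forces $s\ge c$, so $\eta\le c^{-Lc}$.
\end{proof}

\paragraph{Adding a query element.}
In a hash table, the bin of interest is often the bin of a query key. Conditioning on that bin costs nothing.

\begin{theorem}\label{thm:query}
Let $q\in U$ and $j_0\in[m]$, and let $v$ be a value function with $v[q]=0$. Theorems~\ref{thm:simple}, \ref{thm:mixed}, \ref{thm:compare} and~\ref{thm:tail} hold, with the same constants, for the distribution of $V$ given $h(q)=j_0$.
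\end{theorem}

Since $v$ may depend on $j_0$, this covers sums of the form $\sum_{x\ne q}v(x,h(x),h(q))$.

\subsection{Technical Overview}

We expand $\E V^p$ as a sum over $p$-tuples of keys and sort the tuples by their linear dependencies. Dahlgaard et al.~\cite{DKRT15} took this route for constant moments, while~\cite{HT22} replaced it by an analytic induction on $c$. We return to the expansion, and keep from~\cite{HT22} the function $\Psi_p$, the parameter $\rho$, and the use of chaoses.

\paragraph{The core of a tuple.}
The contracted circuits form a \emph{core}, say of $a$ indices. Each circuit has size at least three, so the core has rank at least $2a/3$. Had its keys been equal in pairs, the rank would be at most $a/2$. The surplus of $a/6$ yields a factor $\rho^{a/6}$ through one application of Cauchy--Schwarz.

\paragraph{The rest of the tuple.}
Modulo the span of the core, the only dependencies left are repetitions. Apart from a few exceptional cosets, each coset of this span has at most $K_a=(1+3a/c)^{c-1}$ keys. The remaining indices therefore contribute as under fully random hashing of clumps of $K_a$ keys. Since $K_a\le e^{3a}$ for every $c$, the factor $\rho^{a/6}$ pays for the clumps when $p$ is a small multiple of $\log(1/\rho)$. For larger $p$, the balance gives the second term of $\gamma_p$. The third term comes from summing over all cores, which we do with a chaos.

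\paragraph{Derived characters.}
For each tuple separately, we keep the derived position with the fewest linearly independent collisions and treat the other positions as fixed shifts. A core of size $a$ forces $a/6$ independent collisions in the chosen position, and hence in all $d$ positions. This gives a factor $(p^2/s)^{da/6}$.

\subsection{The Concentration Bounds in Context}\label{sec:context}

For tornado tabulation, Bercea et al.~\cite{BBKHT23} proved the classical Chernoff upper tail for the number of selected keys, up to an added error, when its mean is at most $s/2$. Aamand et al.~\cite{ABHKT24} proved lower tails. For relative deviation $\delta$ and mean $\mu$, their exponent is $\delta^2\mu/7$ when $s/4\le\mu\le s/2$, and $\delta^2\mu/3$ when $\mu\le s/278$. Corollary~\ref{cor:tail} gives the exact Bennett exponent for both tails, all means and all value functions, and it covers mixed tabulation too. Within their range, those papers have smaller added errors, roughly $(3/s)^{d-O(1)}$, and constants of practical size. We have not optimized our constants and make no numerical claims for 8- or 16-bit characters.

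A second route is high independence. Thorup~\cite{Tho13} showed that if $d\ge6c$ and $(c+d)^c=s^{o(1)}$, then $h_3\circ h_2$ is $s^{1/(5c)}$-independent, except with probability $o(s^{2-d/(2c)})$ over $h_2$. Together with~\cite{SSS95}, this gives Chernoff bounds whose exponent does not depend on $c$. It says nothing for small $d$, and it needs $d$ of order $rc^2$ to reach error $|U|^{-r}$. Corollary~\ref{cor:tail} applies already to $d=1$ and reaches this error with $d=O(rc)$.

Finally, Dai et al.~\cite{DHWZ26} recently obtained Bennett-type bounds for chaoses in independent sparse variables. A hash-based sum under simple tabulation is instead a sum of many dependent chaoses, as explained in~\cite{HT22}.

\section{Preliminaries}

Fix a value function and put $w(x)=\|v[x]\|_2/\sqrt m$, so that $\sum_xw(x)^2=\sigma^2$. For $J$ uniform in $[m]$,
\begin{equation}\label{eq:norms}
 \E v(x,J)=0,\qquad \E|v(x,J)|\le\sqrt\rho\,w(x),\qquad \E v(x,J)^2=w(x)^2,\qquad |v(x,J)|\le M .
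\end{equation}

\subsection{Probability Theory}

Let $\eps_i$ be independent uniform signs. We use Khintchine's inequality, $\|\sum_ib_i\eps_i\|_p\le\sqrt{p-1}\,\|b\|_2$ for $p\ge2$. We also use the symmetrization inequality $\|\sum_i\eps_iX_i\|_p\le2\|\sum_iX_i\|_p$ for independent centered $X_i$. Beyond such standard facts, we quote two results.

\begin{lemma}[Houen and Thorup~\cite{HT22}]\label{lem:poisson}
If $\Pi$ is Poisson with mean $\lambda>0$ and $p\ge2$, then $L^{-1}\Psi_p(1,\lambda)\le\|\Pi-\lambda\|_p\le L\Psi_p(1,\lambda)$.
\end{lemma}

\begin{lemma}[Lata{\l}a~\cite{Lat97}]\label{lem:latala}
If $X_1,\dots,X_n$ are independent copies of a symmetric variable $X$ and $2\le p\le2n$, then $\|\sum_iX_i\|_p\ge L^{-1}\sup_{2\le u\le p}\frac pu(n/p)^{1/u}\|X\|_u$.
\end{lemma}

\subsection{Tabulation Hashing}

The elements of $[c]\times\Sigma$ are called \emph{position characters}. A key is identified with the set of its $c$ position characters, and thus with a vector in $\F_2^{[c]\times\Sigma}$. Spans, cosets and $x\xor x'$ refer to this space. For a tuple $(x_i)$ and an index set $D$, we write $x_D$ for the subtuple. A tuple is \emph{covered} if no position character occurs in exactly one of its entries.

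A simple tabulation function is the restriction to the keys of a uniformly random linear map $H$. Linearly independent vectors receive independent uniform values under $H$. If $y$ is outside the span of a family, then $H(y)$ is uniform and independent of the values on that family.

For tornado tabulation, we condition on the twist throughout. This relabels the keys and changes neither $M,\sigma,\rho$ nor the distribution of $\Vr$. All three schemes then have the form
\begin{equation}\label{eq:form}
 h(x)=h_1(x)\xor\bigoplus_{k\in[d]}T'_k(g_k(x)),\qquad h_2=(g_0,\dots,g_{d-1}),
\end{equation}
where $h_1$, $h_2$ and the fully random tables $T'_k$ are independent. The upper bounds use only one property of $h_2$. For a tuple $\bx=(x_i)_{i\in[n]}$ of keys, let
\[
 \delta_k(\bx)=\dim\spn\{x_i\xor x_j:\ g_k(x_i)=g_k(x_j)\}.
\]

\begin{lemma}\label{lem:collisions}
For $n\ge2$ and real $u>0$,
$\Pr[\delta_k(\bx)\ge u\text{ for all }k\in[d]]\le\min\{1,\binom n2/s\}^{du}$.
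\end{lemma}
\begin{proof}
Condition on $g_0,\dots,g_{k-1}$ and put $r=\lceil u\rceil$. If $\delta_k(\bx)\ge u$, then some $r$ pairs with linearly independent differences all collide under $g_k$. There are at most $\binom n2^r$ choices of pairs, and each choice collides with probability $s^{-r}$. This also holds for tornado tabulation, because appending the earlier derived characters keeps the differences independent. So the conditional probability of $\delta_k(\bx)\ge u$ is at most $\min\{1,\binom n2/s\}^u$. Multiply over $k$.
\end{proof}

\section{Moment Inequalities}

This section supplies two estimates. The first handles the indices outside the core, and the second handles the core.

\subsection{Moments of Poisson Distributed Variables}

By~\eqref{eq:psi}, $\Psi_p$ is nondecreasing in both arguments, and
\begin{equation}\label{eq:basic}
 \Psi_p(\lambda M,\lambda^2\sigma^2)=\lambda\Psi_p(M,\sigma^2),\qquad
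 \tfrac12\sqrt p\,\sigma\le\Psi_p(M,\sigma^2)\le\max\{pM,\sqrt p\,\sigma\}.
\end{equation}

\begin{lemma}\label{lem:psi}
Let $M,\sigma>0$ and abbreviate $\Psi_p=\Psi_p(M,\sigma^2)$.
\begin{enumerate}
\item If $2\le a\le p$, then $(\sqrt p\,\sigma)^a(aM)^{p-a}\le(3\Psi_p)^p$.
\item Let $2\le p_0\le p_1\le2p_0$ and $p=\theta_0p_0+\theta_1p_1$, where $\theta_i\ge0$ and $\theta_0+\theta_1=1$. Then $\Psi_{p_0}^{\theta_0p_0}\Psi_{p_1}^{\theta_1p_1}\le(3\Psi_p)^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking $u=2p/a$ in~\eqref{eq:psi} gives $\Psi_p^p\ge2^{-p}(a/p)^a(aM)^{p-a}(\sqrt p\,\sigma)^a$. The first part follows from $(p/a)^a\le e^{p/e}$ and $2e^{1/e}<3$.

For the second part, scale so that $M=1$. Then $\Psi_p^p=\max_{1\le r\le p/2}r^p(\sigma^2/p)^r$. Let $r_i$ attain the maximum for $p_i$, and put $r=\theta_0r_0+\theta_1r_1\in[1,p/2]$. Since $p_i\le2p$, the weighted AM--GM inequality gives $r_0^{\theta_0p_0}r_1^{\theta_1p_1}\le(2r)^p$. Since $p_i\ge p/2$, the product in the statement is at most $(2r)^p(2\sigma^2/p)^r\le2^{3p/2}\Psi_p^p$.
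\end{proof}

For $K>0$, let $Z_K=KM(\Pi-\lambda)$, where $\Pi$ is Poisson with mean $\lambda=\sigma^2/(KM^2)$. By Lemma~\ref{lem:poisson},
\begin{equation}\label{eq:Z}
 L^{-1}\Psi_p(KM,K\sigma^2)\le\|Z_K\|_p\le L\Psi_p(KM,K\sigma^2).
\end{equation}
For $a\ge0$, define $P_n(a,K)=\E(aKM+Z_K)^n$. We have $\log\E e^{zZ_K}=\lambda(e^{zKM}-1-zKM)$, so the moment--cumulant formula gives
\begin{equation}\label{eq:cumulants}
 P_n(a,K)=\sum_\pi\prod_{R\in\pi}\kappa_{|R|},\qquad
 \kappa_1=aKM,\qquad \kappa_r=K\sigma^2(KM)^{r-2}\quad(r\ge2),
\end{equation}
where $\pi$ ranges over the partitions of $[n]$.

Now expand $\Vr^p$ and group the indices that carry equal keys. By~\eqref{eq:norms}, a group of size one contributes zero. A group of size $r\ge2$, summed over its key, contributes at most $\sigma^2M^{r-2}$ in absolute value. Hence for even $p$,
\begin{equation}\label{eq:random}
 \E\Vr^p\le P_p(0,1)=\E Z_1^p .
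\end{equation}

\begin{lemma}\label{lem:absorb}
For integers $2\le a\le p$ and reals $K,\Gamma>0$,
\[
 (\sqrt{p\Gamma}\,\sigma)^a\,P_{p-a}(a,K)\le\max\{1,K/\Gamma\}^p\,\big(L\Psi_p(\Gamma M,\Gamma\sigma^2)\big)^p .
\]
\end{lemma}
\begin{proof}
The value of $\kappa_r$ at $K$ is at most $\max\{1,K/\Gamma\}^r$ times its value at $\Gamma$. By~\eqref{eq:cumulants}, we may therefore assume $K=\Gamma$. Then $P_{p-a}(a,\Gamma)\le2^p\max\{a\Gamma M,\|Z_\Gamma\|_p\}^{p-a}$. If the first entry is the maximum, apply Lemma~\ref{lem:psi}(1) to $(\Gamma M,\Gamma\sigma^2)$. Otherwise use~\eqref{eq:Z} together with $\sqrt{p\Gamma}\,\sigma\le2\Psi_p(\Gamma M,\Gamma\sigma^2)$.
\end{proof}

\subsection{Moments of a Chaos}

The next lemma is a version, for covered tuples, of the counts of zero-sum tuples in~\cite{DKRT15,AKKRT20}. Its proof uses the tensorization argument familiar from Bonami's inequality~\cite{Bon70}.

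\begin{lemma}\label{lem:chaos}
For every integer $a\ge2$,
\[
 \sum_{\bx\in U^a\text{ covered}}\ \prod_{i\in[a]}w(x_i)\le\big((9a)^{c/2}\sigma\big)^a .
\]
\end{lemma}
\begin{proof}
For each position character $\alpha$, independently let $X_\alpha$ be $2$ with probability $1/3$ and $-1$ otherwise. Then $\E X_\alpha=0$, and $\E X_\alpha^r=(2^r+2(-1)^r)/3\ge1$ for $r\ge2$. Put $Y=\sum_xw(x)\prod_{\alpha\in x}X_\alpha$. Expanding the power shows that the sum in the lemma is at most $\E Y^a$.

If $X'_\alpha$ is an independent copy of $X_\alpha$, then $X_\alpha-X'_\alpha$ is symmetric and bounded by $3$. Jensen's and Khintchine's inequalities give, for real coefficients $b_\alpha$,
\begin{equation}\label{eq:linear}
 \Big\|\sum_\alpha b_\alpha X_\alpha\Big\|_a\le3\sqrt{a-1}\,\|b\|_2\le3\sqrt a\,\|b\|_2 .
\end{equation}
Write $Y=\sum_\alpha X_\alpha Y_\alpha$, where $\alpha$ ranges over the last position and $Y_\alpha$ involves only the other positions. Applying~\eqref{eq:linear} conditionally, and then the triangle inequality for the $(a/2)$-norm, we get
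\[
 \|Y\|_a^2\le9a\Big\|\sum_\alpha Y_\alpha^2\Big\|_{a/2}\le9a\sum_\alpha\|Y_\alpha\|_a^2 .
\]
Repeating this for each position gives $\|Y\|_a^2\le(9a)^c\sigma^2$.
\end{proof}

\section{Strong Concentration for Tabulation Hashing}

We begin with the linear algebra. We then prove one inequality for all three schemes and derive the upper bounds from it.

\subsection{Linear Dependencies among Keys}

\begin{lemma}[Ear decomposition]\label{lem:ears}
Let $(y_i)_{i\in[p]}$ be vectors over $\F_2$, each in the span of the others. There is a set $D\subseteq[p]$, of size $a=0$ or $a\ge3$, such that the following hold with $Y=\spn(y_D)$.
\begin{enumerate}
\item Each $y_i$ with $i\in D$ lies in $\spn(y_{D\setminus\{i\}})$.
\item $D=A_1\cup A_2$, where $y_{A_1}$ and $y_{A_2}$ are bases of $Y$ and $|A_1\cap A_2|\ge a/3$. In particular, $\dim Y\ge2a/3$.
\item The distinct nonzero residues of the $y_i$ modulo $Y$ are linearly independent, and each occurs for at least two indices.
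\end{enumerate}
\end{lemma}
\begin{proof}
Start with $D=A_1=A_2=\emptyset$. A \emph{circuit} is a minimal set $C\subseteq[p]\setminus D$ such that $y_C$ is linearly dependent modulo $\spn(y_D)$. While there is a circuit $C$ with $|C|\ge3$, choose distinct $i_1,i_2\in C$. Add $C$ to $D$, add $C\setminus\{i_1\}$ to $A_1$, and add $C\setminus\{i_2\}$ to $A_2$.

The residues in a circuit sum to zero, and deleting any one leaves a basis of their span. So each step preserves (1) and keeps $y_{A_1}$ and $y_{A_2}$ bases of $\spn(y_D)$. It also enlarges $A_1\cap A_2$ by $|C|-2\ge|C|/3$. Since $2\dim Y=a+|A_1\cap A_2|$, this proves (2).

Over $\F_2$, a minimal dependency among distinct nonzero vectors has size at least three. So none remains when the process stops. If a nonzero residue occurred for only one index $i$, then $y_i$ would lie outside the span of the other vectors. This proves (3).
\end{proof}

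The next lemma refines the observation of P\v{a}tra\c{s}cu and Thorup~\cite{PT12} that any $n$ keys include $n^{1/c}$ keys that hash independently.

\begin{lemma}\label{lem:subspace}
A subspace of dimension at most $r$, where $r\ge1$, contains at most $(1+(r-1)/c)^c$ keys.
\end{lemma}
\begin{proof}
We show, by induction on $c\ge1$, that every nonempty $S\subseteq\Sigma^c$ admits positive integers $t_0,\dots,t_{c-1}$ with
\[
 |S|\le\prod_it_i,\qquad 1+\sum_i(t_i-1)\le\dim\spn S .
\]
The lemma then follows by AM--GM. For $c=1$, take $t_0=|S|$. For $c>1$, group $S$ by the last character. Let $t_{c-1}$ be the number of groups and $S'$ a largest group. Adding one key from each other group to $S'$ raises the dimension by $t_{c-1}-1$. Deleting the last character from the keys of $S'$ preserves their number and does not raise their dimension. Apply the induction hypothesis to these shortened keys.
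\end{proof}

From now on, put $K_a=(1+3a/c)^{c-1}$. The following lemma is the reason for the exponent $c-1$ in our theorems.

\begin{lemma}\label{lem:heavy}
Let $a\ge1$ be an integer and $W$ a subspace of dimension at most $a$. There is a set $N_a(W)$ of at most $aK_a$ keys that includes all keys in $W$, and all keys in every coset of $W$ containing more than $K_a$ keys.
\end{lemma}
\begin{proof}
Choose $a$ cosets of $W$ with the most keys, or all cosets if there are fewer than $a$. Together with $W$ they span a space of dimension at most $2a$. Let $N_a(W)$ be the set of keys in this space.

For $0\le u\le1/2$ we have $(1+(2a-1)u)^2\le a(1+3au)$. Indeed, this holds at both endpoints, the left side is convex, and the right side is affine. With $u=1/c$, Lemma~\ref{lem:subspace} gives
\[
 |N_a(W)|\le(1+(2a-1)/c)^c\le a(1+3a/c)^{c-1}=aK_a .
\]
A coset that was not chosen has at most $|N_a(W)|/a\le K_a$ keys.
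\end{proof}

We fix one such set $N_a(W)$ for each pair $(a,W)$.

\subsection{Comparing the Moments}

\begin{lemma}\label{lem:main}
For simple, mixed and tornado tabulation, and every integer $p\ge2$,
\[
 \big|\E V^p-\E\Vr^p\big|\le2\sum_{a=3}^p\binom pa\Big((9a)^{c/2}\,\eta_p^{1/6}\,\sigma\Big)^aP_{p-a}(a,K_a).
\]
\end{lemma}
\begin{proof}
For $\bx\in U^p$, let $F(\bx)=\E[\prod_iv(x_i,h(x_i))\mid h_2]$. Let $\Fr(\bx)$ be the expectation of the same product under fully random hashing. Then
\[
 \E V^p-\E\Vr^p=\sum_{\bx}\E[F(\bx)-\Fr(\bx)].
\]

A \emph{pattern} is a pair $(D,\pi)$, where $D\subseteq[p]$ has size $a\ge3$ and $\pi$ is a partition of $[p]\setminus D$. A tuple $\bx$ \emph{fits} the pattern if, with $W=\spn(x_D)$:
\begin{itemize}
\item[(P1)] $x_D$ is covered;
\item[(P2)] $x_i\in N_a(W)$ for every singleton block $\{i\}$ of $\pi$;
\item[(P3)] for every other block $R$, the keys $x_R$ lie in one coset of $W$, and that coset contains at most $K_a$ keys.
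\end{itemize}
Fitting does not depend on the hash function. Let $I$ consist of $D$ and the two smallest indices of each non-singleton block, and put
\[
 \beta_{D,\pi}(\bx)=M^{p-|I|}\prod_{i\in I}w(x_i).
\]

\paragraph{Step 1. One tuple.}
Fix $\bx$ and $h_2$. We claim that either $F(\bx)=\Fr(\bx)$, or $\bx$ fits a pattern for which
\begin{equation}\label{eq:claim}
 |F(\bx)-\Fr(\bx)|\le2\rho^{a/6}\beta_{D,\pi}(\bx)
 \qquad\text{and}\qquad \delta_k(\bx)\ge a/6\ \text{ for all }k\in[d].
\end{equation}

If $d=0$, put $y_i=x_i$. Otherwise choose $k^*$ minimizing $\delta_k(\bx)$, and put $y_i=(x_i,g_{k^*}(x_i))$, a key with $c+1$ characters. Condition also on the tables $T'_k$ with $k\ne k^*$. By~\eqref{eq:form}, we then have $h(x_i)=H(y_i)\xor b(x_i)$, where $H$ is a uniformly random linear map and $b$ is a fixed function. The pattern and the estimates below do not depend on $b$, so we can average over this extra conditioning.

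Suppose some $y_i$ lies outside the span of the others. Then $h(x_i)$ is uniform and independent of the other hash values, so $F(\bx)=0$. The key $x_i$ occurs only once, so $\Fr(\bx)=0$ too. Otherwise, apply Lemma~\ref{lem:ears}. If $a=0$, then the distinct $y_i$ are linearly independent, and again $F(\bx)=\Fr(\bx)$. So assume $a\ge3$.

\emph{The pattern.} By Lemma~\ref{lem:ears}(1), $y_D$ is covered, and hence so is $x_D$. Group the indices outside $D$ by the residue of $y_i$ modulo $Y$. Deleting the derived position maps $Y$ onto $W$, so the keys of a group lie in one coset of $W$. Call a group \emph{light} if its residue is nonzero and this coset contains at most $K_a$ keys. Light groups have size at least two, by Lemma~\ref{lem:ears}(3). The keys of all other groups lie in $N_a(W)$, by Lemma~\ref{lem:heavy}. Let $\pi$ consist of the light groups and a singleton for each remaining index. Then $\bx$ fits $(D,\pi)$.

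\emph{The size of the term.} Extend $A_1$ to $A'_1$ by adding the smallest index of each light group. Extend $A_2$ to $A'_2$ by adding the second smallest. Then $A'_1\cup A'_2=I$ and $A'_1\cap A'_2=A$, where $A=A_1\cap A_2$. By Lemma~\ref{lem:ears}(2) and~(3), each family $y_{A'_r}$ is linearly independent. So the hash values indexed by $A'_r$ are independent and uniform. Write $f_i=|v(x_i,h(x_i))|$. By Cauchy--Schwarz and~\eqref{eq:norms},
\begin{align*}
 \E\prod_{i\in[p]}f_i
 &\le M^{p-|I|}\,\E\prod_{r=1}^2\Big(\prod_{i\in A}f_i^{1/2}\prod_{i\in A'_r\setminus A}f_i\Big)\\
 &\le M^{p-|I|}\prod_{r=1}^2\Big(\prod_{i\in A}\E f_i\prod_{i\in A'_r\setminus A}\E f_i^2\Big)^{1/2}
 \le\rho^{|A|/2}\beta_{D,\pi}(\bx)\le\rho^{a/6}\beta_{D,\pi}(\bx).
\end{align*}
The keys indexed by $A'_r$ are distinct, so the same computation applies to fully random hashing. This proves the first half of~\eqref{eq:claim}.

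\emph{The collisions.} Let $d\ge1$. Since $y_D$ is covered, at most $a/2$ different derived characters occur in it. Choose one entry of $y_D$ for each of them. Every entry of $y_D$ differs from a chosen one by a vector $x_i\xor x_j$ with $g_{k^*}(x_i)=g_{k^*}(x_j)$. Therefore
\[
 2a/3\le\dim Y\le a/2+\delta_{k^*}(\bx).
\]
The choice of $k^*$ now gives the second half of~\eqref{eq:claim}.

\paragraph{Step 2. Averaging over the derived characters.}
By~\eqref{eq:claim} and Lemma~\ref{lem:collisions} with $u=a/6$,
\begin{equation}\label{eq:average}
 \E|F(\bx)-\Fr(\bx)|\le2\sum_{(D,\pi)\text{ that $\bx$ fits}}\eta_p^{|D|/6}\,\beta_{D,\pi}(\bx).
\end{equation}

\paragraph{Step 3. Summing over the tuples.}
Fix a pattern, and sum $\beta_{D,\pi}(\bx)$ over the tuples that fit it. Once $x_D$ is fixed, so is $W$, and the sum factors over the blocks. A singleton contributes at most $aK_aM$. For a block of size $r\ge2$, let $Q$ range over the key sets of those cosets of $W$ that have at most $K_a$ keys. These sets are disjoint, so by Cauchy--Schwarz the block contributes
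\[
 \sum_Q\Big(\sum_{x\in Q}w(x)\Big)^2(|Q|M)^{r-2}\le K_a\sigma^2(K_aM)^{r-2}.
\]
These bounds are the cumulants in~\eqref{eq:cumulants} with $K=K_a$, and they do not depend on $x_D$. Summing over $x_D$ with Lemma~\ref{lem:chaos}, and then over $\pi$, gives at most $((9a)^{c/2}\sigma)^aP_{p-a}(a,K_a)$. There are $\binom pa$ sets $D$ of size $a$, so the lemma follows from~\eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Put $\Gamma=\gamma^{c-1}$ and $\Psi=\Psi_p(\Gamma M,\Gamma\sigma^2)$, and let $3\le a\le p$. Since $\gamma\ge9p\,\eta^{1/(9c)}$, we have $\Gamma\ge(9p)^{c-1}\eta^{1/9}$. Hence
\begin{equation}\label{eq:paycore}
 (9a)^{c/2}\eta^{1/18}\le3\sqrt{p\Gamma}.
\end{equation}
Since $\gamma\ge1$, we have $K_a/\Gamma\le(1+3a/(c\gamma))^{c-1}\le e^{3a/\gamma}$. As $\gamma\ge54p/\log(e/\eta)$, this gives
\begin{equation}\label{eq:payclumps}
 \max\{1,K_a/\Gamma\}^p\le(e/\eta)^{a/18}.
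\end{equation}
Use $\eta_p\le\eta$, then~\eqref{eq:paycore}, Lemma~\ref{lem:absorb} and~\eqref{eq:payclumps}. The term indexed by $a$ in the sum of Lemma~\ref{lem:main} is at most
\[
 \binom pa3^a\eta^{a/9}(e/\eta)^{a/18}(L\Psi)^p\le\binom pa4^a\eta^{a/18}(L\Psi)^p .
\]
Since $a\ge3$, we conclude that $|\E V^p-\E\Vr^p|\le2\eta^{1/6}(5L\Psi)^p$.
\end{proof}

\subsection{Concentration Results for Simple and Mixed Tabulation Hashing}

\begin{proof}[Proof of Theorems~\ref{thm:simple} and~\ref{thm:mixed}]
Let $p_0=2\lfloor p/2\rfloor$ and $p_1=2\lceil p/2\rceil$, so that $2\le p_0\le p\le p_1\le2p_0$. Suppose $\eta_{p_1}\le\eta\le1$ and $\gamma\ge\gamma_{2p}(\eta;54)$, and put $\Gamma=\gamma^{c-1}$. Theorem~\ref{thm:compare}, \eqref{eq:random} and~\eqref{eq:Z} give
\[
 \|V\|_{p_i}\le L\Psi_{p_i}(\Gamma M,\Gamma\sigma^2)\qquad(i=0,1).
\]
Write $p=\theta_0p_0+\theta_1p_1$ as a convex combination. H\"older's inequality gives $\E|V|^p\le(\E V^{p_0})^{\theta_0}(\E V^{p_1})^{\theta_1}$. By Lemma~\ref{lem:psi}(2), $\|V\|_p\le3L\Psi_p(\Gamma M,\Gamma\sigma^2)$.

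The choice $\eta=\rho$ is always allowed, and $\gamma_{2p}(\rho;54)\le\gamma_p(\rho;108)$. This proves Theorem~\ref{thm:simple} and the last sentence of Theorem~\ref{thm:mixed}.

Now let $p\le s^{1/4}$. Then $p_1^2/s\le s^{-1/10}$. This is immediate for $p=2$. For $p>2$ we have $s\ge32$, and so $p_1^2/s\le4s^{-1/2}\le s^{-1/10}$. We may thus take $\eta=(\rho s^{-d})^{1/10}$, for which $\gamma_{2p}(\eta;54)\le\gamma_p(\rho s^{-d};1080)$.
\end{proof}

For the tail bound we truncate the exponential series, in the spirit of the limited-independence bounds of Schmidt, Siegel and Srinivasan~\cite{SSS95}.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We first choose a small universal constant $0<b\le1/108$, and then take the constant $L$ of the theorem sufficiently large. Put $\ell=\log(1/\eta)\ge Lc\log c\ge L$. Let $p^*$ be the largest even integer not exceeding $b\ell$. For large $L$ we have $p^*\ge\max\{2,b\ell/2\}$.

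Let $2\le p\le p^*$ be even. The hypotheses give $\eta_p\le\rho s^{-d/2}\le\sqrt\eta$. For large $L$, \eqref{eq:fine} gives $\gamma_p(\sqrt\eta;54)=1$. By Theorem~\ref{thm:compare}, \eqref{eq:random} and the lower bound in~\eqref{eq:Z}, there is a universal $L_0\ge2$, independent of $b$ and $L$, with
\begin{equation}\label{eq:almost}
 \E V^p\le(1+\eta^{1/12}L_0^p)\E Z_1^p\le(1+\eta^{1/24})\E Z_1^p .
\end{equation}
The last step holds once $b\log L_0\le1/24$.

Let $f(u)=\sum_{p\text{ even},\,0\le p\le p^*}u^p/p!$. All moments of $Z_1$ are nonnegative by~\eqref{eq:cumulants}. So~\eqref{eq:almost} gives $\E f(zV)\le(1+\eta^{1/24})\E e^{zZ_1}$ for $z\ge0$. For $0\le u\le p^*/e^2$,
\[
 \cosh u-f(u)\le\sum_{p\ge p^*+2}(eu/p)^p\le\sum_{p\ge p^*+2}e^{-p}\le\tfrac12e^{-u},
\]
and therefore $f(u)\ge e^u/2$.

Take $z=M^{-1}\log(1+tM/\sigma^2)$. Direct substitution gives $e^{-zt}\E e^{zZ_1}=e^{-B(t)}$. Also $zt\le2B(t)$, because $\log(1+u)\ge2u/(2+u)$ for $u\ge0$. If $B(t)\le p^*/(2e^2)$, Markov's inequality yields
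\[
 \Pr[|V|\ge t]\le\frac{\E f(zV)}{f(zt)}\le2(1+\eta^{1/24})e^{-B(t)}\le2e^{-B(t)}+2\eta^{1/24}.
\]
For larger $t$, apply the middle bound at the point where $B=p^*/(2e^2)$. This gives $\Pr[|V|\ge t]\le4\eta^{b/(4e^2)}$. Since $\ell\ge L$, both $2\eta^{1/24}$ and $4\eta^{b/(4e^2)}$ are at most $\eta^{1/L}$ when $L$ is large.
\end{proof}

\section{Lower Bounds}

We use two key sets. The first is the example of~\cite{HT22}, adapted to derived characters. The second accounts for the third term of $\gamma_p$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For every nonempty $S$ we have $M\le1$, $\sigma^2\le|S|/m$ and $\rho=\frac4m(1-\frac1m)$. Put $\eta=\rho s^{-d}$ and $Q=ms^d$, so that $Q\le4/\eta$. By monotonicity of $\Psi_p$, it suffices to treat the three terms of $\gamma_p$ separately.

\paragraph{The first two terms.}
Let $S=[t]^{c-1}\times\Sigma$, where $1\le t\le s$. Consider the event that, in each of the first $c-1$ positions, the tables of $h_1$ and $h_2$ are constant on $[t]$. It has probability $Q^{-(t-1)(c-1)}$. On this event, the hash value of a key in $S$ depends only on its last character. The last table of $h_1$ makes these $s$ values independent and uniform. So conditionally $V=t^{c-1}V_0$, where $V_0$ is a sum of $s$ independent copies of $X=\mathbf 1[J=0]-1/m$, with $J$ uniform in $[m]$.

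Since $\|X\|_u\ge\frac12m^{-1/u}$, symmetrization and Lemma~\ref{lem:latala} give $\|V_0\|_p\ge L^{-1}\Psi_p(1,s/m)$. With $\theta=Q^{-(t-1)/p}\le1$, we get from~\eqref{eq:basic}
\[
 \|V\|_p\ge L^{-1}(\theta t)^{c-1}\Psi_p(1,s/m)\ge L^{-1}\Psi_p\big((\theta^2t)^{c-1}M,\ (\theta^2t)^{c-1}\sigma^2\big).
\]
The choice $t=1$ gives $\theta^2t=1$. The choice $t=\lceil p/\log(eQ)\rceil\le s$ gives $\theta\ge1/e$, and hence
\[
 \theta^2t\ge\frac p{e^2\log(4e/\eta)}\ge\frac p{256\log(e/\eta)} .
\]

\paragraph{The third term.}
Let $S=[t]^c$ with $t=\lfloor p\rfloor$. Let $\eps(x)$ and $\phi(y)$ be $-1$ raised to the first bit of $h_1(x)$ and of $h_3(y)$, respectively. For $d=0$, take $\phi=1$. Averaging $V$ over the other output bits of $h_1$ gives
\[
 V'=\frac1m\sum_{x\in S}\eps(x)\phi(h_2(x)).
\]
Fix $h_3$. By Parseval's identity, there is a homomorphism $\chi\colon(\Sigma^d,\xor)\to\{-1,1\}$ such that the mean $\widehat\phi$ of $\chi\phi$ satisfies $|\widehat\phi|\ge s^{-d/2}$. Put $\eps'(x)=\eps(x)\chi(h_2(x))$. This is a product of $c$ table entries, and those entries are independent uniform signs whatever $h_2$ is. Thus $\eps'$ is independent of $h_2$, and
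\[
 \E[V'\mid\eps',h_3]=\frac{\widehat\phi}m\sum_{x\in S}\eps'(x).
\]
The last sum equals $t^c$ with probability at least $2^{-ct}$. Conditional expectation does not increase a $p$-norm, so
\[
 \|V\|_p\ge Q^{-1}t^c2^{-ct/p}\ge Q^{-1}(p/4)^c .
\]
Put $\theta=4^{-(c-1)}/Q$ and $\Gamma=\theta^2p^{c-1}$. Since $\sigma^2\le p^c$, \eqref{eq:basic} gives $\Psi_p(\Gamma M,\Gamma\sigma^2)\le\theta p^c\le4\|V\|_p$. Finally,
\[
 \Gamma^{1/(c-1)}=\frac p{16}\,Q^{-2/(c-1)}\ge\frac p{256}\,\eta^{4/c}\ge\frac p{256}\,\eta^{256/c}.\qedhere
\]
\end{proof}

\begin{remark}
Take $d=0$, $m=2^c$ and $p=c\le s$ in the second construction. Then $\Gamma\ge(c/256)^{c-1}$, while the fraction in~\eqref{eq:HTsimple} is bounded by a constant. So the factor $(Lc)^{c-1}$ in~\eqref{eq:HTsimple} cannot be lowered to $L^c$ for all parameters. Some condition such as the one in~\eqref{eq:fine} is needed to remove it.
\end{remark}

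\section{Adding a Query Element}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
The four theorems use the hash function only through Lemma~\ref{lem:main}. We show that this lemma holds given $h(q)=j_0$. For tornado tabulation we fix the twist as before, and $q$ denotes the twisted query key.

Only tuples that avoid $q$ contribute. Since $h_1(q)$ is uniform, the conditioning does not change the distribution of $h_2$. We make the following changes to the proof.

\paragraph{Independence.}
Compute $\delta_k$, and choose $k^*$, for the tuple $(\bx,q)$. Extend $q$ to $y_q$ as the other keys were extended. In Step~1, $H$ is now a uniformly random linear map with a prescribed value at $y_q$. The statements about independence of hash values therefore hold with spans taken modulo $y_q$, and we apply Lemma~\ref{lem:ears} in this quotient.

Distinct keys other than $q$ have distinct nonzero images in the quotient. Indeed, a sum of two keys has an even number of characters in the first position, whereas $y_q$ has one. So the cases with $F(\bx)=\Fr(\bx)$ and the Cauchy--Schwarz estimate are unchanged.

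\paragraph{Patterns.}
Put $W=\spn(q,x_D)$. In (P1), require that no position character outside $q$ occurs exactly once in $x_D$, and that $\dim W\le a$. For the core, both follow from Lemma~\ref{lem:ears}(1). Thus $N_a(W)$ is defined, and (P2) and (P3) hold as before.

Lemma~\ref{lem:chaos} holds for this wider notion of covering. To see this, set $X_\alpha=1$ for $\alpha\in q$. Each position then has one constant variable, and
\[
 \Big\|b_0+\sum_{\alpha\notin q}b_\alpha X_\alpha\Big\|_a\le|b_0|+3\sqrt{a-1}\,\|b\|_2\le3\sqrt a\,\big(b_0^2+\|b\|_2^2\big)^{1/2}
\]
takes the place of~\eqref{eq:linear}.

\paragraph{Collisions.}
Let $d\ge1$. The vectors $y_D$ and $y_q$ together have rank at least $2a/3+1$, and they use at most $a/2+1$ derived characters. Hence $\delta_k(\bx,q)\ge a/6$ for every $k$. As $\binom{p+1}2\le p^2$, Lemma~\ref{lem:collisions} again gives~\eqref{eq:average}. Step~3 is unchanged.
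\end{proof}

\end{document}
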